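\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial mixing of the BCZ map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Boca--Cobeli--Zaharescu (BCZ) map is mixing of every order at a polynomial rate, and that its spectral measures have Hausdorff dimension one.
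\end{abstract}

\section{Introduction}
Let $m$ be normalized Lebesgue measure on the triangle $\Omega\coloneqq\{(a,b)\in(0,1]^2:a+b>1\}$. The BCZ map is the invertible measure-preserving transformation of $(\Omega,m)$ defined by
\[
T(a,b)\coloneqq\left(b,\left\lfloor\frac{1+a}{b}\right\rfloor b-a\right).
\]
It was introduced by Boca, Cobeli and Zaharescu \cite{BCZ}, and it carries each pair of consecutive Farey denominators, suitably scaled, to the next pair.

Athreya and Cheung \cite{AC} realized $T$ as a Poincar\'e map of the horocycle flow and deduced that it is ergodic with zero entropy. Cheung and Quas \cite{CQ} proved weak mixing, and Artiles, Best and Bordignon \cite{ABB} recently proved strong mixing. The preprint \cite{OpenAI}, which we do not use, asserts that every invertible mixing transformation is mixing of all orders. These results give no rate. The known rates for the horocycle flow do not transfer directly, since mixing of a flow does not in general pass to its return maps. Our main theorem gives a power saving at every order.

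\begin{theorem}\label{thm:main}
For every $k\ge1$ there is $\eta_k>0$ with the following property. Let $n_0<\dots<n_k$ be integers and put $\Delta\coloneqq\min_i(n_i-n_{i-1})$. For all convex sets $C_0,\dots,C_k\subset\Omega$,
\begin{equation}\label{eq:main}
\Bigl|m\Bigl(\bigcap_{i=0}^kT^{-n_i}C_i\Bigr)-\prod_{i=0}^km(C_i)\Bigr|\ll_k\Delta^{-\eta_k}.
\end{equation}
For $0<\alpha\le1$ and all $\alpha$-H\"older functions $f_0,\dots,f_k$ on $\Omega$,
\begin{equation}\label{eq:holder}
\Bigl|\int\prod_{i=0}^kf_i\circ T^{n_i}\,dm-\prod_{i=0}^k\int f_i\,dm\Bigr|\ll_k\Delta^{-\alpha\eta_k/(2k+3)}\prod_{i=0}^k\|f_i\|_{C^\alpha}.
\end{equation}
\end{theorem}

A power of $\Delta$ is the correct form for \eqref{eq:main}, because the bound fails for $k=1$ with any exponent greater than $1$ (Remark~\ref{rem:lower}). Our exponents are effective but extremely small, and we do not determine the optimal ones.

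The main tool is a bound, uniform in the frequency, for the \textbf{twisted averages}
\[
S_N^\theta f\coloneqq\frac1N\sum_{n=1}^Ne(n\theta)\,f\circ T^n,\qquad e(\theta)\coloneqq e^{2\pi i\theta}.
\]

\begin{theorem}\label{thm:twist}
There is $\eta\in(0,1)$ such that, for every convex $C\subset\Omega$, every $\theta\in\R$ and every $N\ge1$,
\[
\|S_N^\theta(\ind_C-m(C))\|_{L^2(m)}\ll N^{-\eta}.
\]
\end{theorem}

At typical frequencies we obtain square-root cancellation. Write $\sigma_f$ for the spectral measure of $f\in L^2(m)$, the measure on $\R/\Z$ with $\int e(r\theta)\,d\sigma_f=\langle f\circ T^r,f\rangle$.

\begin{theorem}\label{thm:dim}
If $f=\ind_C-m(C)$ with $C$ convex, then $\|S_N^\theta f\|_2\le N^{-1/2+o(1)}$ for $\sigma_f$-almost every $\theta$. For every $f\in L^2(m)$ of mean zero, $\sigma_f$ vanishes on all Borel sets of Hausdorff dimension less than one.
\end{theorem}

The dimension in Theorem~\ref{thm:dim} is the largest possible. We do not decide whether the spectrum is absolutely continuous.

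\subsection{Strategy of the proofs}
As in \cite{CQ,ABB}, we start from the fact that $T$ is conjugate, by a map close to the identity, to its induced map on $\{a\le c\}$. The clocks of the two maps differ by the number of primitive lattice points in a thin region. Those papers use regions of bounded area. Here the area is a power of the time, and we average over $c$.

Section~\ref{sec:mixing} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:twist}. Varying $c$ moves $T^nx$ along its orbit, which permits an induction on $k$ in the manner of Marcus \cite{Marcus}. Quantitative versions of that method for homogeneous flows and their time changes appear in \cite{BEG,KR}.

Theorem~\ref{thm:twist} follows from the propositions that open Sections~\ref{sec:rect} and~\ref{sec:twist}. The central object is an integral operator whose phase counts primitive points in a rectangle with a moving corner. We gain a definite factor in its norm at each of many aspect ratios. This induction is modeled on Dolgopyat's method \cite{Dolgopyat}, in the form used by Dyatlov and Jin \cite{DJ} for smooth phases. The gain can fail locally, since primitive points leave arbitrarily large holes \cite{Erdos}, so we also prove a large deviation bound for the number of failures.

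For Theorem~\ref{thm:dim}, proved in Section~\ref{sec:dim}, we also tilt the boundary of the section. Cancellation then comes from the large primes in the sieve for primitive points.

\section{Preliminaries}
Implied constants are absolute unless stated otherwise. The symbols $\E$ and $\Prob$, and $L^p$ norms on intervals, refer to normalized measures. Rectangles are products of intervals, taken open on the left and closed on the right when this matters. Frequencies are represented in $[-1/2,1/2]$.

\subsection{Unimodular lattices}
Let $X$ be the space of unimodular lattices in $\R^2$, with its invariant probability measure $\mu$. For $H\in X$, put $H^*\coloneqq H\setminus\{0\}$, let $\lambda(H)$ be the length of a shortest vector of $H^*$, and let $N_E(H)$ be the number of primitive vectors of $H$ in a set $E$. Siegel's formula \cite{Siegel} states that
\begin{equation}\label{eq:siegel}
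\int_X\#(H^*\cap E)\,d\mu=\Area(E).
\end{equation}
In particular, $\mu(\lambda<\eps)\le\pi\eps^2$. If $E$ is convex and lies in a square of side $\ell$, then counting in the coordinates of a reduced basis gives, for $d\ge1$,
\begin{equation}\label{eq:count}
\#(dH^*\cap E)=\frac{\Area(E)}{d^2}+O\Bigl(1+\frac{\ell}{d\lambda(H)}\Bigr).
\end{equation}

Let $Y\ge2$ be an integer. A square $Q$ of side $Y^4$ is \textbf{regular} for $H$ if
\begin{equation}\label{eq:regular}
\lambda(H)\ge Y^{-1}\qquad\text{and}\qquad\sum_{d>Y^2}\#(dH^*\cap Q)\le Y^7.
\end{equation}

\begin{lemma}\label{lem:regular}
If $Q$ is regular for $H$, then $N_E(H)=\Area(E)/\zeta(2)+O(Y^7)$ for every rectangle $E\subset Q$. Moreover, every rectangle $E$ of area $V$ satisfies $\mu(N_E=0)\ll V^{-1/8}$.
\end{lemma}
\begin{proof}
By M\"obius inversion, $N_E(H)=\sum_d\mu_{\mathrm{Mob}}(d)\#(dH^*\cap E)$. Use \eqref{eq:count} for $d\le Y^2$ and \eqref{eq:regular} for $d>Y^2$. For the second claim we may assume that $V$ is large and, after applying a diagonal matrix, that $E$ contains a square of side $Y^4$ with $Y=\lfloor V^{1/8}\rfloor$. By \eqref{eq:siegel} and Markov's inequality, this square is regular with probability $1-O(Y^{-1})$, and then it contains a primitive vector.
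\end{proof}

\subsection{The cross-section and its self-similarity}
We recall some facts from \cite{AC}; see also \cite[Section~2]{ABB}. For $x=(a,b)\in\Omega$, put
\[
p_x\coloneqq\begin{pmatrix}a&b\\0&1/a\end{pmatrix},\qquad H_x\coloneqq p_x\Z^2,\qquad h_s\coloneqq\begin{pmatrix}1&0\\-s&1\end{pmatrix}.
\]
The lattices $H_x$ form a cross-section for $h_s$, with return map $T$ and return time $R(x)=1/(ab)\ge1$. In the coordinates $h_sH_x$, $0\le s<R(x)$, we have $d\mu=\bar\rho^{-1}ds\,dm$, where $\bar\rho=\pi^2/3$. Thus, for $F\ge0$,
\begin{equation}\label{eq:transfer}
\int_\Omega\int_0^1F(h_sH_x)\,ds\,dm\le\bar\rho\int_XF\,d\mu.
\end{equation}
Write $T^jx=(a_j,a_{j+1})$ and $t_j\coloneqq\sum_{i=0}^{j-1}R(T^ix)$. The primitive vectors $v$ of $H_x$ with $0<v_1\le1$ and $v_2\ge0$, listed by increasing slope, are
\begin{equation}\label{eq:vectors}
v^{(j)}=(a_j,a_jt_j),\qquad j\ge0.
\end{equation}

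For $1/2\le c\le1$, let $A_c\coloneqq\{(a,b)\in\Omega:a\le c\}$, a set of measure $c^2$. Let $T_c$ be the map induced by $T$ on $A_c$, and let $m_c\coloneqq c^{-2}m|_{A_c}$. The map
\[
\phi_c(a,b)\coloneqq\Bigl(ca,\ cb+ca\Bigl\lfloor\frac{1-cb}{ca}\Bigr\rfloor\Bigr)
\]
satisfies $T_c\circ\phi_c=\phi_c\circ T$ and $(\phi_c)_*m=m_c$.

Let $\mathcal F$ be the class of functions $\ind_C-t$ with $C\subset\Omega$ convex and $0\le t\le1$. We have $\phi_c(x)=cx$ whenever $c(a+b)>1$, and the $\eps$-neighborhood of $\partial C$ has area $O(\eps)$ for $\eps\le1$. Hence
\begin{equation}\label{eq:close}
\int|f(T_c^n\phi_cx)-f(T^nx)|\,dm=\int|f\circ\phi_c-f|\,dm\ll1-c\qquad(f\in\mathcal F).
\end{equation}
Our version of the return times discrepancy of \cite{ABB} is
\[
D_c(n,x)\coloneqq\#\{1\le j\le n:a_j>c\}.
\]
Its mean is at most $2n(1-c)$, and
\begin{equation}\label{eq:clock}
T^nx=T_c^{\,n-D_c(n,x)}x\qquad\text{if }x\in A_c\text{ and }T^nx\in A_c.
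\end{equation}

\subsection{Complexity and untwisted averages}
\begin{lemma}\label{lem:cells}
Let $M,U\ge1$, with $M$ an integer. There are $O(U^4)$ disjoint convex subsets of $\Omega$, of total measure $1-O(M/U)$, on each of which $T,\dots,T^M$ are linear.
\end{lemma}
\begin{proof}
We have $a_{j+1}=\kappa_ja_j-a_{j-1}$, where the integer $\kappa_j$ is determined by $a_{j+1}\le1<a_j+a_{j+1}$. A choice of $\kappa_1,\dots,\kappa_M$ defines linear forms $L_0=a$, $L_1=b$, $L_{j+1}=\kappa_jL_j-L_{j-1}$. The points with this itinerary form the convex cell
\[
\{x\in\Omega:L_{j+1}(x)\le1<L_j(x)+L_{j+1}(x)\text{ for }1\le j\le M\},
\]
on which $T^j=(L_j,L_{j+1})$. Keep the cells containing a point $x$ with $t_{M+1}(x)\le U$. By Markov's inequality they have total measure $1-O(M/U)$.

Consider such an $x$, and write $L_j=\ell_ja+q_jb$. Since $\det(v^{(j)},v^{(j+1)})=1$, the vectors \eqref{eq:vectors} obey the same recursion as the $L_j$, so $v^{(j)}=(\ell_ja+q_jb,q_j/a)$. For $j\le M+1$ this gives $0\le q_j\le U$ and $|\ell_j|\le1/a+t_j\le2U$. The kept cells are therefore cut out of $\Omega$ by the $O(U^2)$ lines $\ell a+qb=1$ with integers $|\ell|,|q|\le4U$. This line arrangement has $O(U^4)$ faces of all dimensions.
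\end{proof}

\begin{lemma}\label{lem:ergodic}
For convex $C\subset\Omega$, we have $\|S_N^0(\ind_C-m(C))\|_2\ll N^{-1/20}$. Also, $m(t_N>4N-1)\ll N^{-1/10}$.
\end{lemma}
\begin{proof}
The representation $L^2_0(X)$ is tempered, as the modular surface has no exceptional eigenvalues \cite[Chapter~11]{Iwaniec}. By \cite{CHH}, any $G\in L^2_0(X)$ whose $\mathrm{SO}(2)$-translates span a space of dimension $P$ therefore satisfies $|\langle G\circ h_s,G\rangle|\ll P|s|^{-1/2}\|G\|_2^2$.

Let $F$ be the indicator of $\{h_sH_x:x\in C,\ 0\le s<1\}$, and put $F_0=F-m(C)/\bar\rho$. A small rotation $k_\varphi$ changes the coordinates $(a,b,s)$ of $h_sp_x$ by $O(|\varphi|/a)$. Separating the points with $a<|\varphi|^{1/2}$ and using convexity, we find $\|F\circ k_\varphi-F\|_2\ll|\varphi|^{1/4}$. So convolution with the Fej\'er kernel of order $P$ on $\mathrm{SO}(2)$ changes $F_0$ by $O(P^{-1/4})$ in $L^2$. Taking $P\asymp|s|^{2/5}$ gives $|\langle F_0\circ h_s,F_0\rangle|\ll|s|^{-1/10}$, and hence $\|\int_0^tF_0\circ h_s\,ds\|_2\ll t^{19/20}$.

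Let $n_C(x,t)\coloneqq\#\{j\ge1:t_j\le t,\ T^jx\in C\}$. For $0\le s_0<1$, this equals $\int_0^tF(h_{s+s_0}H_x)\,ds+O(1)$. By \eqref{eq:transfer},
\[
\|n_C(\cdot,t)-m(C)t/\bar\rho\|_{L^2(m)}\ll t^{19/20}\qquad(t\ge1).
\]
The first claim follows because $|\sum_{j=1}^N\ind_C(T^jx)-n_C(x,\bar\rho N)|\le|N-n_\Omega(x,\bar\rho N)|$. The second follows from Chebyshev's inequality for $n_\Omega(\cdot,4N-1)$, since $\bar\rho<4$.
\end{proof}

\section{From twisted averages to multiple mixing}\label{sec:mixing}
Here we assume Theorem~\ref{thm:twist} and prove Theorem~\ref{thm:main}. Implied constants in this section may depend on $k$.

For $M\ge1$, let $\mathcal F_M$ consist of the products of at most four functions $f\circ T^j$ with $f\in\mathcal F$ and $0\le j\le M$. Restricting $g\in\mathcal F_M$ to the cells of Lemma~\ref{lem:cells} gives a function $\tilde g$ with
\begin{equation}\label{eq:approx}
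|\tilde g|\le1,\qquad m(g\ne\tilde g)\ll M/U,\qquad\tilde g=\sum_l\alpha_l\ind_{C_l},\qquad\sum_l|\alpha_l|\ll U^4,
\end{equation}
where the $C_l$ are convex. Put $\gamma\coloneqq\eta/10$.

\begin{lemma}\label{lem:cesaro}
Let $g\in\mathcal F_M$ and $g_0=g-\int g\,dm$. Then
\[
\sup_\theta\|S_K^\theta g_0\|_2\ll MK^{-\gamma},\qquad\frac1K\sum_{|r|\le K}|\langle g_0\circ T^r,g_0\rangle|\ll MK^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Theorem~\ref{thm:twist} and \eqref{eq:approx} bound the first quantity by $O(U^4K^{-\eta}+(M/U)^{1/2})$. Take $U=K^{\eta/5}$. Next, expanding the square gives
\[
\frac1{2K}\sum_{|r|<2K}\Bigl(1-\frac{|r|}{2K}\Bigr)\langle g_0\circ T^r,g_0\rangle^2=\int\|S_{2K}^\theta g_0\|_2^2\,d\sigma_{g_0}(\theta).
\]
The second bound now follows from the first by Cauchy--Schwarz.
\end{proof}

The next lemma shows that the discrepancy spreads out as $c$ varies.

\begin{lemma}\label{lem:spread}
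Let $1\le u\le N/2$ and $0<\eps<1$. Choose $c$ uniformly in $[1-u/N,1]$ and put $w_j(x)\coloneqq\Prob_c(D_c(N,x)=j)$. Then
\[
\int\sum_{j:\,w_j(x)>u^{\eps-1}}w_j(x)\,dm\ll u^{-\eps/8}.
\]
\end{lemma}
\begin{proof}
Divide the range of $c$ into $\lceil2u^{1-\eps}\rceil$ equal open intervals. Call one of them empty if it contains none of $a_1,\dots,a_N$. The level sets of $c\mapsto D_c(N,x)$ are intervals with none of these points in their interior. If $w_j>u^{\eps-1}$, at least a third of the corresponding level set is covered by empty intervals. It thus suffices to bound the probability that a given interval $I$ is empty.

Suppose that $I$ is empty. Since $t_N\ge N$, \eqref{eq:vectors} shows that $h_sH_x$ has no primitive vector in $I\times(0,N/4]$ for $0\le s<1$. This rectangle has area $\gg u^\eps$. Apply \eqref{eq:transfer} and Lemma~\ref{lem:regular}.
\end{proof}

\begin{lemma}\label{lem:product}
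Suppose that $k=1$, or that \eqref{eq:main} holds with $k-1$ in place of $k$. There is $\gamma_k\in(0,1]$ with the following property. Let $M\le K$, and let each of $g_1,\dots,g_k$ be a product of two functions $f\circ T^j$ with $f\in\mathcal F$ and $0\le j\le M$. If $n_1<\dots<n_k$ have gaps at least $\Delta$, then $\Phi\coloneqq\prod_ig_i\circ T^{n_i}$ satisfies
\[
\Bigl\|S_K^0\Phi-\prod_i\int g_i\,dm\Bigr\|_2^2\ll MK^{-\gamma}+K\Delta^{-\gamma_k}.
\]
\end{lemma}
\begin{proof}
For $G_1,\dots,G_k\in\mathcal F_{2K}$ we have
\begin{equation}\label{eq:factor}
\int\prod_iG_i\circ T^{n_i}\,dm=\prod_i\int G_i\,dm+O(K\Delta^{-\gamma_k}).
\end{equation}
This is trivial for $k=1$. For $k>1$, the hypothesis and \eqref{eq:approx} give an error $O(U^{4k}\Delta^{-\eta_{k-1}}+K/U)$, and we take $U=\Delta^{\eta_{k-1}/(4k+1)}$.

Put $P=\prod_i\int g_i\,dm$. With $G_i=g_i$, \eqref{eq:factor} shows that $S_K^0\Phi$ has mean $P+O(K\Delta^{-\gamma_k})$. With $G_i=g_i\cdot g_i\circ T^{|r-r'|}$, it gives
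\[
\|S_K^0\Phi\|_2^2=\frac1{K^2}\sum_{r,r'=1}^K\prod_i\langle g_i\circ T^{r-r'},g_i\rangle+O(K\Delta^{-\gamma_k}).
\]
By Lemma~\ref{lem:cesaro}, the main term is $P^2+O(MK^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main} by induction on $k$. We may assume that $n_0=0$ and that $\Delta$ is large. Put $f_i=\ind_{C_i}$ for $i<k$ and $f_k=\ind_{C_k}-m(C_k)$. By the induction hypothesis, it is enough to bound $\mathcal I\coloneqq\int\prod_{i=0}^kf_i\circ T^{n_i}\,dm$. Set
\[
N=n_k,\quad\eps=\gamma/4,\quad K=\lceil\Delta^{\gamma_k/4}\rceil,\quad u=K^{\gamma/(20k)},\quad M=\lceil u^{1+\eps}\rceil,\quad c_0=1-u/N.
\]
Let $G$ be the set of $x$ such that $D_{c_0}(N,x)\le M$ and $T^jx\in A_{c_0}$ for all $j\in\bigcup_{i=0}^k[n_i,n_i+2K]$. Its complement has measure $O(u/M+Ku/N)=O(u^{-\eps})$.

Let $c\in[c_0,1]$ and $1\le r\le K$. By \eqref{eq:close},
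\[
\mathcal I=\int_{A_c}\prod_{i=0}^kf_i(T_c^{n_i}y)\,dm(y)+O(u/N).
\]
For $x\in G$, put $d_i(c,x)=D_c(n_i,x)\le M$. The definition of $G$ gives $D_c(n_i+d_i,T^rx)=d_i$, so $T_c^{n_i}T^rx=T^{n_i+d_i+r}x$ by \eqref{eq:clock}. Substituting $y=T^rx$, we obtain
\[
\mathcal I=\int_Gf_0(T^rx)\prod_{i=1}^kf_i(T^{n_i+d_i(c,x)+r}x)\,dm+O(u^{-\eps}).
\]
Average over $c$ and $r$, and apply Cauchy--Schwarz in $(x,r)$. This yields
\[
|\mathcal I|^2\ll u^{-2\eps}+\int_G\E_{c,c'}\bigl(S_K^0\Phi_{d(c,x),d(c',x)}\bigr)(x)\,dm,\qquad\Phi_{d,d'}\coloneqq\prod_{i=1}^k(f_i\circ T^{d_i}\cdot f_i\circ T^{d'_i})\circ T^{n_i}.
\]
There are $(M+1)^{2k}$ possible pairs $(d,d')$. Applying Lemma~\ref{lem:product} to each, we may replace $S_K^0\Phi_{d,d'}$ by $\prod_i\langle f_i\circ T^{d_i-d'_i},f_i\rangle$ at a total cost $O(M^{2k+1/2}K^{-\gamma/2})=O(u^{-1})$. Bound the factors with $i<k$ by $1$. Lemma~\ref{lem:spread}, followed by Lemma~\ref{lem:cesaro} for $f_k\in\mathcal F_1$, bounds what remains by
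\[
\int_G\sum_{j,j'}w_jw_{j'}|\langle f_k\circ T^{j-j'},f_k\rangle|\,dm\ll u^{-\eps/8}+u^{\eps-1}M^{1-\gamma}\ll u^{-\eps/8}.
\]
Since $u$ is at least a fixed positive power of $\Delta$, this proves \eqref{eq:main}.

For \eqref{eq:holder}, normalize the H\"older norms to be $1$ and approximate each function by a step function on a grid of mesh $\delta$. The total error is $O(\delta^\alpha+\delta^{-2k-2}\Delta^{-\eta_k})$. Take $\delta=\Delta^{-\eta_k/(2k+3)}$.
\end{proof}

\begin{remark}\label{rem:lower}
Necessarily $\eta_1\le1$. Indeed, $T(a,b)=(b,2b-a)$ on $[0.8,0.9]^2$. Hence $T^n$ is linear on the parallelogram $C_0=\{0.8\le a\le0.85,\ 0\le b-a\le1/(20n+20)\}$, which has measure $1/(200n+200)$. The set $C_1=T^nC_0$ is convex, and $m(C_0\cap T^{-n}C_1)-m(C_0)m(C_1)\gg1/n$.
\end{remark}

\section{Cancellation in rectangles}\label{sec:rect}
Given $H\in X$, a frequency $\theta$ and a rectangle $E=I\times J=(\xi_0,\xi_1]\times(\tau_0,\tau_1]$, define
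\[
\Psi_E(\xi,\tau)\coloneqq e\bigl(\theta N_{(\xi,\xi_1]\times(\tau_0,\tau]}(H)\bigr),\qquad(\Psi_E\varphi)(\xi)\coloneqq\E_{\tau\in J}\Psi_E(\xi,\tau)\varphi(\tau).
\]
We write $\|\Psi_E\|_{p\to q}$ for the norm of this operator from $L^p(J)$ to $L^q(I)$. This section proves the following estimate.

\begin{proposition}\label{prop:rect}
There is $\eta_*>0$ such that, for every rectangle $E$ of area $V$ and every $\theta$ with $V^{-1/100}\le|\theta|\le1/2$,
\[
\int_X\|\Psi_E\|_{\infty\to1}\,d\mu\ll V^{-\eta_*}.
\]
\end{proposition}

Fix an absolute integer $Y_0$, large enough for the lemmas below, and set
\[
Y\coloneqq\max\{Y_0,\lceil|\theta|^{-2/15}\rceil\},\qquad B\coloneqq Y^{80},\qquad g\coloneqq\diag(B,B^{-1}).
\]
We begin with the gain at a single scale.

\begin{lemma}\label{lem:block}
There is an absolute $\kappa>0$ such that, whenever a square $Q$ of side $Y^4$ is regular for $H$,
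\[
\|\Psi_Q\|_{2\to2}+(N_Q(H)/B)^{1/2}\le B^{-\kappa}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:regular} gives $N_Q(H)\le Y^8$, so the second term is at most $Y^{-36}$.

Suppose that $Y>Y_0$, so that $|\theta|\asymp Y^{-15/2}$. After rescaling both variables to $[0,1]$, Lemma~\ref{lem:regular} shows that the kernel is $e(\omega\xi\tau)+O(Y^{-1/2})$, where $\omega=\theta Y^8/\zeta(2)$. By Plancherel's theorem, the kernel $e(\omega\xi\tau)$ has norm at most $|\omega|^{-1/2}\ll Y^{-1/4}$. The sum in the statement is therefore at most $Y^{-1/8}$.

Suppose that $Y=Y_0$, so that $|\theta|\ge Y^{-15/2}$. Let $n$ be the number of primitive vectors in the rectangle spanned by two independent uniform points $(\xi,\tau),(\xi',\tau')$ of $Q$. Bounding $\Psi_Q\Psi_Q^*$ by its Hilbert--Schmidt norm gives
\[
\|\Psi_Q\|_{2\to2}^4\le\E\,\Psi_Q(\xi,\tau)\overline{\Psi_Q(\xi',\tau)}\Psi_Q(\xi',\tau')\overline{\Psi_Q(\xi,\tau')}=\E\cos(2\pi\theta n).
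\]
By Lemma~\ref{lem:regular}, the concentric square of half the side contains a primitive vector $v$. The square of side $1/Y$ centered at $v$ contains no other lattice point, so $\Prob(n=1)\ge(2Y^5)^{-4}$. As $1-\cos2\pi\theta\ge8\theta^2$, we get $\|\Psi_Q\|_{2\to2}^4\le1-Y^{-35}/2$. The sum in the statement is then at most $1-Y_0^{-35}/16$, and in this case $B$ is an absolute constant.
\end{proof}

In the next three lemmas $L\ge1$, and $E=I_0\times J_0$ is a rectangle of width $Y^4$ and height $Y^4B^L$. For $0\le i\le L$, divide $I_0$ into $B^i$ equal intervals and $J_0$ into $B^{L-i}$ equal intervals. We say that these intervals have \textbf{level} $i$, and call their products the \textbf{blocks} of level $i$. For such a block $Q$, the set $g^iQ$ is a square of side $Y^4$. We call $Q$ regular if $g^iQ$ is regular for $g^iH$. The bound of Lemma~\ref{lem:block} then holds for $Q$ itself.

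Let $Q_i(\xi,\tau)$ be the block of level $i$ containing $(\xi,\tau)$, and let $\nu_i(\xi,\tau)$ be the number of regular blocks among $Q_1(\xi,\tau),\dots,Q_i(\xi,\tau)$.

\begin{lemma}\label{lem:scales}
For every $H\in X$,
\[
\|\Psi_E\|_{\infty\to1}\le(L+1)B^{-\kappa L/2}+\Prob_{(\xi,\tau)\in E}(\nu_L<L/2).
\]
\end{lemma}
\begin{proof}
Let $|\varphi|\le1$, and let $\omega\in\mathbb C$ satisfy $|\omega|=B^\kappa$. For a vertical interval $J$ of level $i$, put
\[
F_J(\xi)\coloneqq\E_{\tau\in J}\,\Psi_{I_0\times J}(\xi,\tau)\,\omega^{\nu_i(\xi,\tau)}\varphi(\tau)\qquad(\xi\in I_0).
\]
We claim that $\|F_J\|_{L^2(I_0)}\le1$. This is clear for $i=0$. By induction, it suffices to prove that every block $Q=I\times J$ of level $i\ge1$ satisfies
\begin{equation}\label{eq:step}
\|F_J\|_{L^2(I)}\le\Sigma\coloneqq\Bigl(\frac1B\sum_{J'}\|F_{J'}\|_{L^2(I)}^2\Bigr)^{1/2},
\end{equation}
where $J'$ runs over the $B$ subintervals of $J$ of level $i-1$.

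Let $\tau_{J'}$ be the lower endpoint of $J'$. Since point counts are additive, for $\xi\in I$ we have
\begin{equation}\label{eq:recursion}
F_J(\xi)=\omega_Q\cdot\frac1B\sum_{J'}z_{J'}\Psi_Q(\xi,\tau_{J'})F_{J'}(\xi).
\end{equation}
Here $\omega_Q=\omega$ if $Q$ is regular and $\omega_Q=1$ otherwise. The factor $z_{J'}$ accounts for the points of $I_0\times J$ to the right of $I$ and below $J'$. It has modulus one and does not depend on $\xi\in I$. If $Q$ is not regular, \eqref{eq:step} follows from Cauchy--Schwarz.

Let $Q$ be regular. At most $N_Q(H)$ of the rectangles $I\times J'$ contain a primitive vector. By Cauchy--Schwarz, their contribution to the average in \eqref{eq:recursion} has norm at most $(N_Q(H)/B)^{1/2}\Sigma$. For any other $J'$, both $\Psi_{I_0\times J'}(\xi,\tau)$ and $\nu_{i-1}(\xi,\tau)$ are independent of $\xi\in I$, so $F_{J'}$ is constant on $I$. Moreover, $\Psi_Q(\xi,\tau)=\Psi_Q(\xi,\tau_{J'})$ for $\tau\in J'$. These terms therefore add up to $\Psi_Q\tilde\varphi$, where $\tilde\varphi$ equals the constant $z_{J'}F_{J'}$ on each such $J'$ and vanishes elsewhere. Since $\|\tilde\varphi\|_{L^2(J)}\le\Sigma$, Lemma~\ref{lem:block} gives \eqref{eq:step}.

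Finally, write $F_{J_0}=\sum_{k=0}^L\omega^kF^{(k)}$, where $F^{(k)}(\xi)=\E_\tau\Psi_E(\xi,\tau)\ind_{\{\nu_L=k\}}\varphi(\tau)$. The claim and Cauchy's formula give $\|F^{(k)}\|_2\le B^{-\kappa k}$. Now $\Psi_E\varphi=\sum_kF^{(k)}$, and the terms with $k<L/2$ have total $L^1$ norm at most $\Prob(\nu_L<L/2)$.
\end{proof}

It remains to show that irregular blocks rarely occur at half of the levels. For the first condition in \eqref{eq:regular} we use the standard method of Margulis functions \cite{EMM,KKLM}. We give the proof because we need uniformity in $Y$.

\begin{lemma}\label{lem:cusp}
Let $\mathcal E(H)\coloneqq\{0\le j\le L:\lambda(g^jH)<Y^{-1}\}$. Then $\mu(\#\mathcal E\ge L/16)\le2Y^{-L/128}$.
\end{lemma}
\begin{proof}
Put $h^+_\beta=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ and $\psi=\lambda^{-1/2}$. Fix $H$, and let $\rho=\min\{1,B\lambda(H)/3\}$. For each pair $\pm v$ of primitive vectors, consider the interval $J_v=\{\beta\in[0,1]:\|gh_\beta^+v\|<\rho\}$. These intervals are disjoint, since a unimodular lattice cannot contain two independent vectors shorter than $1$. None is all of $[0,1]$, since $\max\{|v_1|,|v_1+v_2|\}\ge\|v\|/3$. If the point $gh^+_\beta v$ enters the disc of radius $\eps\le\rho/2$, its constant speed is thus at least $\rho/(2|J_v|)$, and it stays there for a time at most $4\eps|J_v|/\rho$. It follows that $\Prob_\beta(\lambda(gh^+_\beta H)<\eps)\le4\eps/\rho$ for all $\eps>0$. Therefore
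\begin{equation}\label{eq:drift}
\int_0^1\psi(gh^+_\beta H)\,d\beta\le4\rho^{-1/2}\le7\bigl(1+B^{-1/2}\psi(H)\bigr).
\end{equation}

Let $\Lambda_0$ have law $\mu$, and let $\Lambda_j=gh^+_{\beta_j}\Lambda_{j-1}$ with independent uniform $\beta_j\in[0,1]$. Put $y=(Y/3)^{1/2}$ and $W=\max\{1,\psi/y\}$. Let $\chi_j=Y^{1/4}$ if $\psi(\Lambda_j)>y$, and $\chi_j=1$ otherwise. Then $\chi_jW(\Lambda_j)\le1+Y^{1/4}\psi(\Lambda_j)/y$. For large $Y_0$, \eqref{eq:drift} and the integrability of $\psi$ give
\[
\E[\chi_jW(\Lambda_j)\mid\Lambda_0,\dots,\Lambda_{j-1}]\le2W(\Lambda_{j-1}),\qquad\E[\chi_0W(\Lambda_0)]\le2.
\]
Hence $\E\prod_{j=0}^L\chi_j\le2^{L+1}$.

The lattice $H=h^+_\beta\Lambda_0$, where $\beta=\sum_{l=1}^L\beta_lB^{2-2l}$, has law $\mu$. For each $j$ we have $g^jH=h^+_{\beta'}\Lambda_j$ for some $\beta'\in[0,2]$, so $\lambda(\Lambda_j)\le3\lambda(g^jH)$. Thus $\chi_j=Y^{1/4}$ whenever $j\in\mathcal E(H)$. By Markov's inequality, $\mu(\#\mathcal E\ge L/16)\le2^{L+1}Y^{-L/64}$.
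\end{proof}

\begin{lemma}\label{lem:deviation}
We have $\int_X\Prob_{(\xi,\tau)\in E}(\nu_L<L/2)\,d\mu\ll LY^{-L/128}$.
\end{lemma}
\begin{proof}
For $r\ge1$, call a block $Q$ \textbf{$r$-bad} if
\[
Z_r(Q)\coloneqq\sum_{Y^{2r}<d\le Y^{2r+2}}\#(dH^*\cap Q)>2^{-r}Y^7.
\]
A block violating the second condition in \eqref{eq:regular} is $r$-bad for some $r$. By \eqref{eq:siegel}, a given block is $r$-bad with $\mu$-probability at most $2^rY^{1-2r}\le Y^{-r/2}$. At a cost $O(LY^{-L/16})$, we may therefore discard the triples $(H,\xi,\tau)$ for which some $Q_i(\xi,\tau)$ is $r$-bad with $r>L/8$. By Lemma~\ref{lem:cusp}, we may also assume $\#\mathcal E(H)<L/16$. Fix such an $H$, and fix $\tau$.

Call a level $i$ \textbf{admissible} if $\lambda(g^{i-r}H)\ge Y^{-1}B^{-r/2}$ for all $0\le r\le i$. If this fails for some $r$, then $i-r+s\in\mathcal E(H)$ for $0\le s\le r/2$, because $\|g\|=B$. So at least half of the integers in $[i-r,i]$ lie in $\mathcal E(H)$. Select this interval for the largest inadmissible level, then for the largest inadmissible level not yet covered, and so on. The selected intervals are disjoint. Hence there are at most $2\#\mathcal E(H)<L/8$ inadmissible levels.

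Let $\mathcal A_i$ be the $\sigma$-algebra generated by the horizontal intervals of level $i$. We claim that, for admissible $i$ and $1\le r\le i/2$,
\begin{equation}\label{eq:conditional}
\Prob_\xi\bigl(Q_i(\xi,\tau)\text{ is $r$-bad}\mid\mathcal A_{i-2r}\bigr)\le Y^{-r/2}.
\end{equation}
Given $\mathcal A_{i-2r}$, the block is uniformly distributed in a row of $B^{2r}$ blocks, and $g^{i-r}$ maps their union to a square of side $Y^4B^r$. By \eqref{eq:count} and admissibility, the conditional mean of $Z_r$ is
\[
\ll B^{-2r}\sum_{Y^{2r}<d\le Y^{2r+2}}\Bigl(\frac{Y^8B^{2r}}{d^2}+\frac{Y^5B^{3r/2}}d+1\Bigr)\ll Y^{8-2r}.
\]
Markov's inequality gives \eqref{eq:conditional} when $Y_0$ is large.

Suppose now that $\nu_L(\xi,\tau)<L/2$ and that $(H,\xi,\tau)$ was not discarded. Then at least $L/8$ admissible levels $i>L/4$ have an irregular block. Each of these blocks is $r_i$-bad for some $r_i\le L/8<i/2$. Selecting from the top as before, we obtain disjoint integer intervals $(i-2r_i,i]\subset\{1,\dots,L\}$ of total length at least $L/8$.

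There are at most $3^L$ families of disjoint intervals in $\{1,\dots,L\}$. The event in \eqref{eq:conditional} is $\mathcal A_i$-measurable, so successive conditioning shows that any given family arises with probability at most $\prod Y^{-r_i/2}\le Y^{-L/32}$. Since $3^LY^{-L/32}\le Y^{-L/64}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
We may assume that $V$ is large. The hypothesis on $\theta$ then gives $Y^{88}\le V^{1/4}$. Let $L$ be the largest integer with $Y^8B^L\le V^{1/2}$, so that $B^L\ge V^{1/4}$ and $1\le L\ll\log V$.

Cut $E$ into vertical strips $E'$ of area $Y^8B^L$ and a remainder of relative width at most $V^{-1/2}$. On $E'$, the kernels $\Psi_E$ and $\Psi_{E'}$ differ by a factor of modulus one that depends only on $\tau$. Thus $\|\Psi_E\|_{\infty\to1}$ is at most $V^{-1/2}$ plus the average of the norms $\|\Psi_{E'}\|_{\infty\to1}$. A diagonal matrix of determinant one gives $E'$ width $Y^4$ and preserves $\mu$. Lemmas~\ref{lem:scales} and~\ref{lem:deviation} now yield
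\[
\int_X\|\Psi_E\|_{\infty\to1}\,d\mu\ll V^{-1/2}+L\bigl(B^{-\kappa L/2}+Y^{-L/128}\bigr).
\]
As $Y^{80L}=B^L\ge V^{1/4}$, this is $O(V^{-\eta_*})$ for an absolute $\eta_*>0$.
\end{proof}

\section{Twisted averages}\label{sec:twist}
Let $N\ge3$, $\delta\coloneqq N^{-2/3}$ and $E_N\coloneqq(1-\delta,1]\times(0,4N]$. The following proposition links the dynamics to the operators of Section~\ref{sec:rect}.

\begin{proposition}\label{prop:compare}
For every $f\in\mathcal F$ and every $\theta$,
\[
\|S_N^\theta f\|_{L^1(m)}\ll N^{-1/10}+\int_X\|\Psi_{E_N}\|_{\infty\to1}\,d\mu.
\]
\end{proposition}
\begin{proof}
Let $c\in(1-\delta,1]$. By \eqref{eq:close},
\[
\|S_N^\theta f\|_1=\int\Bigl|\frac1N\sum_{n=1}^Ne(n\theta)f(T_c^nx)\Bigr|\,dm_c(x)+O(\delta).
\]
By \eqref{eq:clock}, the average inside the absolute value differs by at most $2D_c(N,x)/N$ from
\[
\Sigma_c(x)\coloneqq\frac1N\sum_{j=1}^Ne(-\theta D_c(j,x))\,e(j\theta)f(T^jx).
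\]
Replacing $m_c$ by $m$ and averaging over $c$, we get $\|S_N^\theta f\|_1=\int\E_c|\Sigma_c(x)|\,dm+O(\delta)$.

By Lemma~\ref{lem:ergodic}, we may restrict to points with $t_N\le4N-1$ at a cost $O(N^{-1/10})$. For such $x$, let $0\le s<1$ and $H=h_sH_x$. The intervals $[t_j-s,t_j-s+1)$, $1\le j\le N$, are disjoint subsets of $(0,4N]$. Let $\varphi$ equal $e(j\theta)f(T^jx)$ on the $j$th interval and $0$ elsewhere. For $\tau$ in the $j$th interval, \eqref{eq:vectors} gives
\[
D_c(j,x)=\#\{v\in H_{\prim}:c<v_1\le1,\ 0<v_2\le v_1\tau\}.
\]
This equals $N_{(c,1]\times(0,\tau]}(H)$ unless $H$ meets $(1-\delta,1]\times((1-\delta)\tau,\tau]$. Let $q(H)$ be the proportion of $\tau\in(0,4N]$ for which it does. Then $\int q\,d\mu\le4N\delta^2=4N^{-1/3}$ by \eqref{eq:siegel}, and
\[
\E_c|\Sigma_c(x)|\le4\|\Psi_{E_N}\overline\varphi\|_1+8q(H)\le4\|\Psi_{E_N}\|_{\infty\to1}+8q(H).
\]
Integrate over $x$ and $s$, using \eqref{eq:transfer}.
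\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $f=\ind_C-m(C)$. The rectangle $E_N$ has area $4N^{1/3}$. If $|\theta|\ge N^{-1/300}$, Propositions~\ref{prop:rect} and~\ref{prop:compare} give a power saving for $\|S_N^\theta f\|_1$, and $\|S_N^\theta f\|_2^2\le\|S_N^\theta f\|_1$. If $|\theta|<N^{-1/300}$, split the sum into pieces of length $N'=\lceil N^{1/600}\rceil$. Lemma~\ref{lem:ergodic} gives
\[
\|S_N^\theta f\|_2\ll\|S_{N'}^0f\|_2+N'|\theta|+N'/N\ll N^{-1/12000}.\qedhere
\]
\end{proof}

\section{Dimension of spectral measures}\label{sec:dim}
Theorem~\ref{thm:main} is now proved, and we turn to Theorem~\ref{thm:dim}. The letters $B$, $g$ and $\delta$ receive new meanings. Let $f=\ind_C-m(C)$ and $\sigma=\sigma_f$. The function
\[
\sigma_N(\theta)\coloneqq N\|S_N^\theta f\|_2^2
\]
is the convolution of the symmetric measure $\sigma$ with the Fej\'er kernel. Fix $\eps,\theta_0\in(0,1/10)$. Implied constants may depend on them, and $n$ denotes a large integer.

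\begin{proposition}\label{prop:off}
Let $B$ be an integer with $2\le B\le(\log n)^{1/10}$, let $N=Bn$, and let $l\in\{2,3\}$. There is a function $\mathcal R\ge0$ with $\int\mathcal R\,d\theta\ll B^{-\eps/100}$ such that
\[
N\bigl|\langle S_N^\theta f,(S_N^\theta f)\circ T^{lN}\rangle\bigr|\ll B^{4\eps}\sigma_n(\theta)+\mathcal R(\theta)\qquad(|\theta|\ge\theta_0).
\]
\end{proposition}

We first find cancellation in the usual random model for primitive points (compare \cite{PH}).

\begin{lemma}\label{lem:sieve}
Let $E_+,E_-$ be disjoint convex sets of total area $\gg V$ in a square of side $O(\sqrt V)$. Let $\lambda(H)\ge V^{-1/50}$ and $P\ge2V^{9/10}$. Independently for each prime $p\le P$, remove from $H$ a uniformly random coset of $pH$. Let $Z$ be the number of remaining points in $E_+$ minus the number in $E_-$. Then, for every integer $t\ge1$ and $|\theta|\ge\theta_0/2$,
\[
|\E\,e(\theta Z)|\ll_tV^{-4t/5}.
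\]
\end{lemma}
\begin{proof}
Assume that $V$ is large, and condition on the cosets for $p\le V^{9/10}$. By \eqref{eq:count} and $\sum_pp^{-2}<1/2$, the set $\mathcal S$ of points of $E_+\cup E_-$ that survive these primes has size $\asymp V$. A larger prime hits at most one point of $\mathcal S$, since $p\lambda(H)$ exceeds the diameter of $\mathcal S$. It hits each point with probability $p^{-2}$.

Choose disjoint sets $\mathcal S_1,\dots,\mathcal S_t\subset\mathcal S$ of size $\gg_tV$, all in $E_+$ or all in $E_-$. Split the primes in $(V^{9/10},2V^{9/10}]$ into classes $\Pi_1,\dots,\Pi_t$ of nearly equal size. Reveal the cosets for all primes above $2V^{9/10}$. For $p\in\Pi_i$, reveal whether $p$ hits $\mathcal S\setminus\mathcal S_i$, and if so, where. The number of revealed hits is a sum of independent Bernoulli variables of total mean $O(V^{1/10})$. It exceeds $V^{1/5}$ with probability $O(\exp(-V^{1/5}))$. Assume that it does not.

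Conditionally, the remaining primes are independent. Each remaining $p\in\Pi_i$ hits any given point of $\mathcal S_i$ with probability $\asymp p^{-2}$, and hits no other point of $\mathcal S$. The conditional expectation of $e(\theta Z)$ therefore factors over $i$. The number of hits on points of $\mathcal S_i$ not already removed is a sum of independent Bernoulli variables, with parameters $O(V^{-4/5})$ and total mean $\gg_tV^{1/10}/\log V$. Its characteristic function at $\pm\theta$ is $O_t(V^{-1})$. This number equals the number of newly removed points unless two primes hit the same point, which has probability $O(V^{-4/5})$. So each of the $t$ factors is $O_t(V^{-4/5})$.
\end{proof}

Fix $B,n,N,l$ as in Proposition~\ref{prop:off}, and put $\delta\coloneqq B^{1-\eps}/N$. Choose $(c,\beta)$ uniformly in $[1+\delta,1+2\delta]\times[0,\delta/N]$, and set
\[
g\coloneqq\begin{pmatrix}c&\beta\\0&1/c\end{pmatrix},\qquad\ell_g(v)\coloneqq cv_1+\beta v_2,\qquad d_k\coloneqq\diag(N2^{-k/2},2^{k/2}/N).
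\]
Let $\chi_g(H)$ be the indicator of the event that $\lambda(d_kgH)\ge B^{-\eps/100}$ for all integers $k$ with $1\le2^k\le2B$. By \eqref{eq:siegel}, $\mu(\chi_g=0)\ll B^{-\eps/100}$. For $(\tau,\tau')$ in the triangle $\mathcal T\coloneqq\{\tau\ge0,\ \tau+N\le\tau'\le20N\}$, define
\begin{gather*}
E_g(\tau,\tau')\coloneqq\{v:0<v_1\le1<\ell_g(v),\ \tau<v_2/v_1\le\tau'\},\\
\Gamma_H(\tau,\tau')\coloneqq\E_g\,\chi_g(H)\,e\bigl(\theta N_{E_g(\tau,\tau')}(H)\bigr),\qquad\Theta_H(\theta)\coloneqq B^2\,\E_{\mathcal T}|\Gamma_H|^2.
\end{gather*}

\begin{lemma}\label{lem:gram}
For $|\theta|\ge\theta_0/2$, we have $\int_X\Theta_H(\theta)\,d\mu\ll B^{3\eps}$.
\end{lemma}
\begin{proof}
Fix $(\tau,\tau')$ and expand $|\Gamma_H|^2$ as an average over pairs $g,g'$. Put $V=N|c-c'|+N^2|\beta-\beta'|\le2B$. The pairs with $V<B^{\eps/2}$ have probability $O(B^{3\eps-2})$. For every other pair we show that
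\begin{equation}\label{eq:pair}
\int_X\chi_g\chi_{g'}\,e\bigl(\theta(N_{E_g}-N_{E_{g'}})\bigr)\,d\mu=O(B^{-3}).
\end{equation}

The sets $E_g\setminus E_{g'}$ and $E_{g'}\setminus E_g$ are convex, and their total area is
\[
\frac12\int_\tau^{\tau'}|(c+\beta t)^{-2}-(c'+\beta't)^{-2}|\,dt\asymp V.
\]
On them, $|\ell_g(v)-1|\le20V/N$ and $0\le v_2\le20N$. Choose $k$ with $2^k\le V<2^{k+1}$, and let $E_+,E_-$ be their images under $d_kg$. These images lie within $O(\sqrt V)$ of $w=(N2^{-k/2},0)$, and $\|w\|\ge n$. Taking $d_kgH$ as the new variable, the integral in \eqref{eq:pair} becomes
\[
\int_X\chi(H)\,e\bigl(\theta(N_{E_+}(H)-N_{E_-}(H))\bigr)\,d\mu.
\]
Here $\chi$ is the indicator of $O(\log B)$ conditions $\lambda(AH)\ge B^{-\eps/100}$, with matrices $A\in\mathrm{SL}(2,\R)$ of norm $O(B)$. One of these conditions implies $\lambda(H)\ge V^{-1/50}$.

For $y\in[0,n^{1/10}]^2$, let $A_y\in\mathrm{SL}(2,\R)$ be lower triangular with $A_yw=w+y$. Then $\|A_y-\mathrm{Id}\|\ll n^{-9/10}$, so $A_yE_\pm$ and $E_\pm+y$ differ by a set of area $O(Bn^{-9/10})$. Also, $\chi(A_y^{-1}H)=\chi(H)$ outside a set of measure $O(B^3n^{-9/10})$, by \eqref{eq:siegel} applied to thin annuli. By invariance of $\mu$ and \eqref{eq:siegel}, we may therefore replace $E_\pm$ by $E_\pm+y$ and average over $y$, with error $O(B^{-3})$.

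By \eqref{eq:siegel}, we may next replace $H_{\prim}$ by $H\setminus\bigcup_{p\le B^4}pH$, with error $O(V/B^4)$. This set is periodic under $qH$, where $q=\prod_{p\le B^4}p\le4^{B^4}=n^{o(1)}$. When $\chi(H)=1$, the lattice $qH$ has a fundamental domain of diameter $O(qB)$. So we may take $y$ uniform in $\R^2/qH$, with error $O(qBn^{-1/10})$. Write $y=y_0+v$, with $y_0$ in a fundamental domain for $H$ and $v\in H/qH$. The classes of $v$ modulo the $pH$ are independent and uniform. Lemma~\ref{lem:sieve}, applied to $E_\pm+y_0$ with $t=\lceil10/\eps\rceil$, proves \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:off}]
Let $P_1(x)$ and $P_2(x)$ be the sums of $e(j\theta)f(T^jx)$ over the windows $(0,N]$ and $(lN,(l+1)N]$. We must bound
\[
\mathcal C(\theta)\coloneqq\frac1N\int P_1\overline{P_2}\,dm.
\]
By Parseval's identity, $\int|P_1P_2|\,d\theta\le N$ for each $x$. Thus discarding an event of probability $\rho$ that does not depend on $\theta$ changes $\mathcal C$ by $O(\rho)$ in $L^1(d\theta)$.

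\emph{Step 1: perturbing the orbit.} Call an index $j$ exposed if $a_j>1-22\delta$. Let $G$ be the set of $x$ such that $t_{5N}\le20N$, the indices $0$ and $1$ are not exposed, and at most $B^2$ indices in $[0,21N]$ are exposed. By Lemma~\ref{lem:ergodic} and Markov's inequality, $m(G)=1-O(1/B)$.

Fix $g$ and $s\in[0,1)$, and put $c_s=c-\beta s\ge1$. For $x=(a,b)\in G$, let $x'=(c_sa,c_sb+\beta/a)$, so that
\[
p_{x'}=\begin{pmatrix}c_s&\beta\\0&1/c_s\end{pmatrix}p_x.
\]
This matrix changes the first coordinate of $v^{(j)}$ to $a_j'=a_j(c_s+\beta t_j)=\ell_g(h_sv^{(j)})$. Call $j$ deleted if $a_j'>1$, and let $D(j)$ count the deleted indices in $[1,j]$. Deleted indices $j\le5N$ are exposed, so $x'=(a_0',a_1')\in\Omega$. The matrix preserves angular order and does not decrease first coordinates in the first quadrant. The list \eqref{eq:vectors} for $x'$ therefore begins with the images of the undeleted $v^{(j)}$. Hence
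\begin{equation}\label{eq:shadow}
T^{j-D(j)}x'=T^jx+O(\delta)\qquad\text{if $j<5N$ and $j,j+1$ are not exposed.}
\end{equation}
The map $x\mapsto x'$ is injective with Jacobian $1+O(\delta)$. So $\mathcal C$ equals $N^{-1}\int_GP_1(x')\overline{P_2(x')}\,dm(x)$ up to $O(1/B)$ in $L^1(d\theta)$.

\emph{Step 2: splitting the windows.} Call $i$ clean if no index in $[in,(i+1)n+1]$ is exposed. This fails with probability $O(n\delta)=O(B^{-\eps})$. Put
\[
F_i\coloneqq\sum_{in<j\le(i+1)n}e(j\theta)f(T^jx),\qquad\tilde P_1\coloneqq\sum_{0\le i<B,\ i\text{ clean}}e(-\theta D(in))F_i,
\]
and define $\tilde P_2$ likewise with $lB\le i<(l+1)B$. The trigonometric polynomials $P_r(x')$ and $\tilde P_r$ have at most $N$ nonzero coefficients, all bounded by $1$. By \eqref{eq:shadow}, each $j$ in the window supplies a common coefficient, with three kinds of exceptions. These are the $j$ in pieces that are not clean, those with $T^jx$ within $O(\delta)$ of $\partial C$, and at most $B^2$ indices for which $j-D(j)$ leaves the window. Parseval's identity gives
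\[
\int_G\int|P_r(x')-\tilde P_r|^2\,d\theta\,dm\ll NB^{-\eps}\qquad(r=1,2).
\]
Replace $P_r(x')$ by $\tilde P_r$, insert the factor $\chi_g(H)$ with $H=h_sH_x$, and average over $g$ and $s$. Up to an error $O(B^{-\eps/100})$ in $L^1(d\theta)$, we find that $\mathcal C$ equals
\begin{equation}\label{eq:form}
\frac1N\int_G\int_0^1\sum_{i,i'}F_i\overline{F_{i'}}\,\Gamma_{ii'}\,ds\,dm,\qquad\Gamma_{ii'}\coloneqq\E_g\,\chi_g(H)\,e\bigl(\theta(D(i'n)-D(in))\bigr),
\end{equation}
where $i,i'$ run over the clean pieces of the first and second windows.

\emph{Step 3: bounding the bilinear form.} Since $i$ and $i'$ are clean, $\Gamma_{ii'}=\Gamma_H(\tau,\tau')$ on the square $[t_{in},t_{in}+n-1]\times[t_{i'n},t_{i'n}+n-1]$. These squares are disjoint and lie in $\mathcal T$, so $\sum_{i,i'}|\Gamma_{ii'}|^2\ll\Theta_H(\theta)$. Let $W(\theta,x)$ be the mean of $|F_i|^2/n$ over all $2B$ pieces, so that $\int W\,dm=\sigma_n(\theta)$. By Cauchy--Schwarz and the inequality $\Theta^{1/2}\le B^{4\eps}+B^{-4\eps}\Theta$, the expression \eqref{eq:form} is
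\[
\ll B^{4\eps}\sigma_n(\theta)+B^{-4\eps}\int_G\int_0^1\Theta_H(\theta)W(\theta,x)\,ds\,dm.
\]
We finish by showing that the last term has integral $O(B^{-\eps})$ over $|\theta|\ge\theta_0$.

Let $\omega:\R/\Z\to[0,1]$ be smooth, equal to $1$ for $|\theta|\ge\theta_0$ and to $0$ for $|\theta|\le\theta_0/2$. For $x\in G$, the function $\Theta_H$ is a trigonometric polynomial of degree at most $B^2$, bounded by $B^2$. So the $r$th Fourier coefficient of $\omega\Theta_H$ is $O(B^8(1+|r|)^{-3})$. By the first bound of Lemma~\ref{lem:cesaro}, applied to $f\cdot f\circ T^{|r|}$, the $r$th Fourier coefficients of $W(\cdot,x)$ and $\sigma$ differ by $O((1+|r|)n^{-\gamma})$ in $L^1(m)$. Therefore
\[
\int_G\int_0^1\int\omega\Theta_HW\,d\theta\,ds\,dm=\int_G\int_0^1\int\omega\Theta_H\,d\sigma\,ds\,dm+O(B^8n^{-\gamma}).
\]
The right side is $O(B^{3\eps})$ by \eqref{eq:transfer} and Lemma~\ref{lem:gram}.
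\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $B\le(\log n)^{1/10}$ be a large power of two, and let $B_0$ be the power of two in $[B^\eps,2B^\eps)$. Expand $\sigma_{Bn}$ as a double sum over $(0,Bn]^2$, and use the dyadic Whitney decomposition of this square. It consists of $O(B/B_0)$ pairs of equal or adjacent windows of length $B_0n$ and, for each power of two $B'\in[B_0,B/4]$, of $O(B/B')$ pairs of windows of length $B'n$ with offset $2B'n$ or $3B'n$. The first kind contributes $O(B_0\sigma_n)$ by the triangle inequality. Proposition~\ref{prop:off} applies to the second kind. Thus there is $\mathcal R\ge0$ with
\begin{equation}\label{eq:growth}
\sigma_{Bn}(\theta)\ll B^{4\eps}\sigma_n(\theta)+\mathcal R(\theta)\quad(|\theta|\ge\theta_0),\qquad\int\mathcal R\,d\theta\ll B^{-\eps^2/100}.
\end{equation}

Take $n_1$ large, and let $n_{i+1}=B_in_i$, where $B_i$ is the largest power of two not exceeding $(\log n_i)^{1/10}$. Then $\log n_i\gg i$ and $B_i\gg i^{1/10}$. Write $I(\theta,r)$ for the arc of radius $r$ about $\theta$, and put
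\[
M_i(\theta)\coloneqq\sup_{r\ge1/n_i}\frac{\sigma(I(\theta,r))}r.
\]
Clearly $M_{i+1}\le B_iM_i$. Let $\mathcal B_i$ be the set of $\theta$ with $|\theta|\ge2\theta_0$ and $M_{i+1}(\theta)>B_i^{5\eps}M_i(\theta)$.

Each $\theta\in\mathcal B_i$ is the center of an arc $I$ of radius $r\in[1/n_{i+1},1/n_i)$ with $\sigma(I)>B_i^{5\eps}rM_i(\theta)$. The usual bounds for the Fej\'er kernel give $\sigma(I)\ll\int_I\sigma_{n_{i+1}}$, and $\sigma_{n_i}\ll M_i(\theta)$ on $I$. For large $i$, \eqref{eq:growth} with $(B,n)=(B_i,n_i)$ then forces $\sigma(I)\ll\int_I\mathcal R$. By the Besicovitch covering theorem, $\sigma(\mathcal B_i)\ll B_i^{-\eps^2/100}$. Consequently,
\[
\sum_i\frac{\log B_i}{\log n_{i+1}}\,\sigma(\mathcal B_i)<\infty.
\]
By Kronecker's lemma, $\sum_{i<j}\ind_{\mathcal B_i}(\theta)\log B_i=o(\log n_j)$ for $\sigma$-almost every $\theta$. Hence $M_j(\theta)\le n_j^{5\eps+o(1)}$ for $\sigma$-almost every $\theta$ with $|\theta|\ge2\theta_0$.

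We have $\log n_{j+1}\sim\log n_j$, and $\sigma(\{0\})=0$ by ergodicity. Letting $\eps$ and $\theta_0$ tend to zero along a sequence, we conclude that
\[
\sigma(I(\theta,r))\le r^{1-o(1)}\quad\text{as }r\to0,\qquad\text{for $\sigma$-almost every }\theta.
\]
For these $\theta$ we get $\sigma_N(\theta)\le N^{o(1)}$, which is the first assertion. By the mass distribution principle, $\sigma$ vanishes on every Borel set of dimension less than one. The spectral projection onto such a set thus annihilates all the functions $\ind_C-m(C)$. These span a dense subspace of the mean-zero functions, which proves the second assertion.
\end{proof}

\end{document}
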